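\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\V}{\mathbb V}
\newcommand{\X}{\mathbb X}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\enorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\title[Degree-robust solver for hierarchical splines]{Degree-robust multilevel solver for hierarchical splines on multi-patch domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

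\begin{document}

\begin{abstract}
We construct a multilevel solver for isogeometric discretizations of symmetric elliptic problems by hierarchical B-splines of degree $p$ and maximal smoothness. It applies to multi-patch domains in any dimension and to graded meshes that are refined locally in blocks of order $p\log p$ elements per direction. Its contraction factor is independent of $p$, of the mesh, and of the number of levels, and it provides an equally robust two-sided estimator for the algebraic error. One step costs $\mathcal O((p\log p)^dN)$ operations for $N$ unknowns. We also prove that the order $p\log p$ is sharp for the width of the subdomains: Schwarz methods whose subdomains are $\mathcal O(p)$ elements wide deteriorate exponentially in $p$.
\end{abstract}

\maketitle

\section{Introduction}

Isogeometric analysis~\cite{HCB} discretizes PDEs by splines of degree $p$ and smoothness $C^{p-1}$. Singularities are resolved by local refinement, commonly with hierarchical B-splines~\cite{Kraft,VGJS}; see~\cite{BGGPV} for the theory of the resulting adaptive algorithms. Such an algorithm solves a linear system on every mesh. To profit from both adaptivity and high degree, it needs an iterative solver whose contraction factor depends neither on the mesh nor on $p$. The main obstruction is that the condition number of the B-spline basis grows exponentially with $p$.

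So far, the two kinds of robustness have been obtained separately. For hierarchical splines, the local multigrid methods of~\cite{HMS} and the BPX preconditioners of~\cite{BCGV} are robust in the number of levels, with constants that depend on $p$. Robustness in $p$ is known for a single tensor-product patch~\cite{HT,ST}, where it rests on the Kronecker structure that local refinement destroys. For planar multi-patch domains without local refinement, \cite{Takacs,SchT} prove bounds which are explicit in $p$ but still grow with it. Overlapping Schwarz methods need no Kronecker structure, and computations indicate that they are insensitive to $p$ if the overlap or the block size increases with the degree~\cite{BCPS,RRG}. To our knowledge, it has been open how large the subdomains must be, and no multilevel solver for hierarchical splines has been proved to be robust in $p$.

For $C^0$ finite elements, the corresponding problem was solved by Innerberger, Mira\c ci, Praetorius, and Streitberger~\cite{IMPS}, building on~\cite{MPV}; see also~\cite{HMP}. Their idea is to separate the two difficulties. The mesh hierarchy is handled by local corrections of \emph{lowest order}. The high-order part is treated only \emph{once}, on the vertex patches of the final mesh, by a $p$-robust decomposition of the type introduced in~\cite{Pavarino,SMPZ}. Optimal step sizes then yield an estimator for the algebraic error.

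In the present work, we carry this idea over to smooth splines. Neither ingredient is available there: a spline space contains no hat functions, and no nonzero interior spline is supported on a vertex patch of the mesh if $p\ge2$. We therefore let blocks of $M^d$ elements play the role of finite elements. The main new tool is a projection onto cardinal splines which is local, with radius $\mathcal O(p\log p)$, and bounded in $L^2$ and $H^1$ uniformly in $p$ (Lemma~\ref{lem:proj}). For $M\simeq p\log p$, it gives a partition of unity by operators that act within each block and preserve two consecutive spline spaces. This leads to a solver which is robust in $p$ and in the mesh (Theorem~\ref{thm:main}). Without local refinement, the result also gives a $p$-independent bound for multi-patch domains in three dimensions. Conversely, we show that no Schwarz method with subdomains of width $o(p\log p)$ and polynomially bounded overlap is robust (Theorem~\ref{thm:sharp}).

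The solver requires refinement by blocks. Every hierarchical spline space embeds into one of this type with controlled overhead (Proposition~\ref{prop:closure}), but we do not prove robustness for meshes that are refined element by element. Our constants are not optimized, and we report no numerical experiments.

Section~\ref{sec:solver} describes the setting, the solver, and the main results. Section~\ref{sec:adaptive} relates block refinement to general adaptive refinement. The proofs of the main results are given in Section~\ref{sec:proofs}, after three subsections on local spline operators, a strengthened Cauchy--Schwarz inequality, and the stable decomposition.

\section{Degree-robust multilevel solver}\label{sec:solver}

\subsection{Model problem}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $\boldsymbol A\in L^\infty(\Omega)^{d\times d}$ be symmetric with eigenvalues in $[\Lambda_{\min},\Lambda_{\max}]\subset(0,\infty)$, and let $F\in H^{-1}(\Omega)$. We consider the problem of finding $u\in H^1_0(\Omega)$ with
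\begin{equation}\label{eq:model}
a(u,v):=\int_\Omega \boldsymbol A\nabla u\cdot\nabla v\,dx=F(v)\quad\text{for all }v\in H^1_0(\Omega),
\end{equation}
and we write $\enorm v^2:=a(v,v)$.

The set $\overline\Omega$ is the union of finitely many \emph{patches} $G_i([0,1]^d)$ with bi-Lipschitz maps $G_i$. Two distinct patches are disjoint or meet in a common proper face of any dimension, on which $G_i^{-1}\circ G_j$ is an isometry. We suppose that $\partial\Omega$ is a union of patch facets, and that the patches containing a given point are connected through facets containing that point.

The notation $\lesssim$ hides constants that depend only on $d$ and the maps $G_i$. From now on, lengths, gradients, and $L^2$-norms $\|\cdot\|$ on $\Omega$ are taken in the parameter domains and summed over the patches. Thus, for $v\in H^1_0(\Omega)$,
\begin{equation}\label{eq:norms}
\|v\|\lesssim\|\nabla v\|\quad\text{and}\quad\Lambda_{\min}\|\nabla v\|^2\lesssim\enorm v^2\lesssim\Lambda_{\max}\|\nabla v\|^2 .
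\end{equation}

\subsection{Mesh and space hierarchy}
Fix the degree $p\ge1$ and an even \emph{block size} $M\ge2(p+1)$. For $\ell\ge0$, split every patch into closed cubes of side $H_\ell:=2^{-\ell}$. These are the \emph{cells} $\QQ_\ell$ of level $\ell$, and $\VV_\ell$ denotes their vertices. The \emph{star} $\omega_{\ell,z}$ is the union of the cells in $\QQ_\ell$ that contain $z\in\VV_\ell$. Each cell consists of $M^d$ congruent \emph{elements}.

Let $\Sp_\ell\subset H^1_0(\Omega)$ be the space of continuous functions which are, on each patch, tensor-product splines of degree $p$ and smoothness $C^{p-1}$ on the elements of level $\ell$. Its basis $\BB_\ell$ consists of the B-splines for open knot vectors, glued across patch interfaces. Let $\Sp_\ell(\omega):=\{v\in\Sp_\ell:\supp v\subseteq\omega\}$. If $\omega$ is a union of elements of level $\ell$, local linear independence shows that $\Sp_\ell(\omega)$ is spanned by the B-splines that it contains.

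A \emph{graded block hierarchy} is a sequence $\overline\Omega=\Omega_0\supseteq\dots\supseteq\Omega_L$, continued by $\Omega_\ell:=\emptyset$ for $\ell>L$, such that $\Omega_{\ell+1}$ is a union of cells of level $\ell$ and
\begin{equation}\label{eq:grading}
\text{every $Q\in\QQ_\ell$ with $Q\cap\Omega_{\ell+1}\ne\emptyset$ is contained in $\Omega_\ell$.}
\end{equation}
This is the usual $2{:}1$ balance of an octree. A \emph{leaf} is a cell $Q\in\QQ_\ell$ with $Q\subseteq\Omega_\ell$ and $Q\not\subseteq\Omega_{\ell+1}$. The function $H$ equals $H_\ell$ on the leaves of level $\ell$. The hierarchical spline space and its basis~\cite{Kraft,VGJS} are
\[
\V:=\sum_{\ell=0}^L\Sp_\ell(\Omega_\ell),\qquad
\HH:=\bigcup_{\ell=0}^L\{\beta\in\BB_\ell:\supp\beta\subseteq\Omega_\ell,\ \supp\beta\not\subseteq\Omega_{\ell+1}\}.
\]
Let $N:=\dim\V$, and let $u^\star\in\V$ be the Galerkin approximation of~\eqref{eq:model}. The solver uses two families of subspaces of $\V$.

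\emph{Lowest-order functions.} Let $B_{p-1}$ be the B-spline of degree $p-1$ with knots $0,\dots,p$. Then
\begin{equation}\label{eq:q}
q(x):=\frac1{M-p+1}\sum_{j=0}^{M-p}\int_{Mx}^\infty B_{p-1}(t-j)\,dt
\end{equation}
is a spline of degree $p$ with $q=1$ on $(-\infty,0]$ and $q=0$ on $[1,\infty)$. Identify each cell of $\omega_{\ell,z}$ with $[0,1]^d$ such that $z$ is the origin, and set
\[
\varphi_{\ell,z}:=\prod_{i=1}^d(1-x_i),\qquad\psi_{\ell,z}:=\prod_{i=1}^dq(x_i)
\]
on this cell. Both functions are zero outside $\omega_{\ell,z}$. Define
\[
\NN_\ell:=\{z\in\VV_\ell:\omega_{\ell,z}\subseteq\Omega_\ell\},\qquad\NN:=\{(\ell,z):z\in\NN_\ell\setminus\partial\Omega\}.
\]
For $(\ell,z)\in\NN$, the smoothed hat function $\psi_{\ell,z}$ belongs to $\Sp_\ell(\Omega_\ell)\subseteq\V$.

\emph{High-order local spaces.} For $1\le k\le L+1$ and $z\in\VV_k$, let $O_{k,z}$ be the union of those cells of level $k$ which contain $z$, lie in $\Omega_{k-1}$, and do not lie in $\Omega_{k+1}$. Set
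\begin{equation}\label{eq:local}
\V_{k,z}:=\operatorname{span}\{\beta\in\HH:\supp\beta\subseteq O_{k,z}\}=\Sp_{k-1}(O_{k,z})+\Sp_k(O_{k,z}\cap\Omega_k).
\end{equation}
The identity holds because a B-spline of level $k-1$ supported in $O_{k,z}$ either belongs to $\HH$ or lies in $\Sp_k(O_{k,z}\cap\Omega_k)$. A leaf of level $j$ overlaps $O_{k,z}$ only if $k\in\{j,j+1\}$. Hence almost every point lies in at most $2^{d+1}$ of these sets, and empty ones are discarded.

\subsection{Multilevel solver}

\begin{algorithm}[One step of the solver]\label{alg}
\textbf{Input:} An approximation $v\in\V$ with residual $R:=F-a(v,\cdot)$.
\begin{enumerate}
\item[(i)] \textbf{Lowest-order corrections on all levels:} For $(\ell,z)\in\NN$, set
\[
\rho_{\ell,z}:=\Lambda_{\max}^{-1}H_\ell^{2-d}\,R(\psi_{\ell,z})\,\psi_{\ell,z}.
\]
\item[(ii)] \textbf{High-order corrections on the final mesh:} For all $(k,z)$, compute $\sigma_{k,z}\in\V_{k,z}$ with $a(\sigma_{k,z},w)=R(w)$ for all $w\in\V_{k,z}$.
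\item[(iii)] \textbf{Line search:} Let $\rho:=\sum\rho_{\ell,z}+\sum\sigma_{k,z}$ and $\lambda:=R(\rho)/\enorm\rho^2$, with $\lambda:=0$ if $\rho=0$.
\end{enumerate}
\textbf{Output:} The new iterate $\Phi(v):=v+\lambda\rho$ and the estimator $\zeta(v):=(\lambda R(\rho))^{1/2}$.
\end{algorithm}

\begin{remark}[Structure of the solver]
Step~(ii) is a block Jacobi step with principal submatrices of the stiffness matrix. The division into (i) and (ii), the line search, and the estimator follow~\cite{IMPS}. In contrast to that work, the levels are combined additively, as in~\cite{BPX}. Hence $P\colon u^\star-v\mapsto\rho$ is linear and self-adjoint with respect to $a$, and steps (i)--(ii) can also serve as a preconditioner for conjugate gradients.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm:main}
There are constants $C_{\rm blk},C>0$, depending only on $d$ and the maps $G_i$, with the following property. Let $p\ge1$, let $M\ge C_{\rm blk}\,p\log(p+1)$ be even, and consider any graded block hierarchy. Then the condition number of $P$ is at most $\kappa:=C\Lambda_{\max}/\Lambda_{\min}$, and every $v\in\V$ satisfies
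\begin{gather}
\enorm{u^\star-\Phi(v)}^2=\enorm{u^\star-v}^2-\zeta(v)^2\le(1-\kappa^{-1})\,\enorm{u^\star-v}^2,\label{eq:contraction}\\
\zeta(v)\le\enorm{u^\star-v}\le\kappa^{1/2}\zeta(v).\label{eq:estimator}
\end{gather}
Given the stiffness matrix and the load vector, one step costs $\lesssim M^dN$ arithmetic operations, after a setup of cost $\lesssim M^{2d}N$.
\end{theorem}

For $M\simeq p\log(p+1)$, the cost of a step exceeds the $\mathcal O(p^dN)$ cost of a product with the assembled stiffness matrix by a factor $(\log(p+1))^d$ at most.

The subdomains $O_{k,z}$ are at most $2M$ elements wide. The second result shows that this order cannot be reduced, even on a uniform mesh and with an exact solve on the next coarser one. Let $\Omega=(0,1)^d$ and $\boldsymbol A=\boldsymbol I$. For even $1/h$, let $\X_h\subset H^1_0(\Omega)$ be the splines of degree $p$ and smoothness $C^{p-1}$ on the uniform mesh of size $h$. Fix $\varrho\ge p+1$ and $N_0\ge1$. For each $h$, let $\X_{h,0}:=\X_{2h}$, and let $\X_{h,1},\dots,\X_{h,J}\subset\X_h$ be subspaces of functions supported in boxes $O_1,\dots,O_J\subseteq\overline\Omega$. Suppose that these boxes have sides at most $\varrho h$ and overlap at most $N_0$ times. Let $C_h\le\infty$ be the smallest constant such that every $v\in\X_h$ has a decomposition
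\begin{equation}\label{eq:Ch}
v=\sum_{i=0}^Jv_i,\qquad v_i\in\X_{h,i},\qquad\sum_{i=0}^J\|\nabla v_i\|^2\le C_h\|\nabla v\|^2 .
\end{equation}

\begin{theorem}\label{thm:sharp}
With $m:=p+1$ and a constant $c>0$ that depends only on $d$,
\begin{equation}\label{eq:sharp}
\liminf_{h\to0}C_h\ge\frac{c}{N_0\varrho^2}\exp\Big(\frac{2m}{27}\,e^{-\pi^2\varrho/m}\Big).
\end{equation}
The additive Schwarz operator for these subspaces has condition number at least $C_h$. The error propagator of one multiplicative Schwarz sweep, in any order, has energy norm at least $1-2/C_h$.
\end{theorem}

\begin{remark}
Let $N_0$ be bounded by a power of $p$. Then~\eqref{eq:sharp} grows exponentially in $p$ if $\varrho\le Km$ with fixed $K$. It grows faster than every power of $p$ if $\varrho\le\gamma\,m\log m$ with $\gamma<\pi^{-2}$. The growth sets in only at very high degrees, so there is no conflict with the computations in~\cite{BCPS,RRG}.
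\end{remark}

\section{Application to adaptive refinement}\label{sec:adaptive}

Refinement by blocks of elements has been used for hierarchical splines for other purposes~\cite{DGT}. We show that it does not reduce attainable convergence rates. Consider arbitrary nested sets $\overline\Omega=\widetilde\Omega_0\supseteq\dots\supseteq\widetilde\Omega_L$, where $\widetilde\Omega_\ell$ is a union of \emph{elements} of level $\ell-1$. No grading is required. Let $\widetilde\V:=\sum_\ell\Sp_\ell(\widetilde\Omega_\ell)$, and let $\widetilde N$ be the number of elements of the associated hierarchical mesh.

\begin{proposition}\label{prop:closure}
Let $1\le s\le M$. Suppose that, for all $\ell\ge1$, the set $\widetilde\Omega_\ell$ is a union of possibly overlapping cubes, each consisting of $s^d$ elements of level $\ell-1$ in one patch. Then there is a graded block hierarchy with $\widetilde\V\subseteq\V$ and $N\lesssim(M/s)^d\widetilde N$.
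\end{proposition}

The choice $s=1$ is always possible. If regions are refined in pieces of the size of an interior B-spline support, then $s\simeq p$, and the overhead is at most of order $(\log(p+1))^d$ for $M\simeq p\log(p+1)$.

\begin{proof}
Let $\mathcal A_\ell\subseteq\QQ_{\ell-1}$ be the cells that overlap $\widetilde\Omega_\ell$ in a set of positive measure. Let $\Omega_\ell\supseteq\widetilde\Omega_\ell$ be the union of all cells of level $\ell-1$ that intersect a member of $\mathcal A_\ell$.

Let $\ell\ge1$, and let $Q\in\QQ_\ell$ intersect $\Omega_{\ell+1}$. Then some $Q'\in\QQ_\ell$ intersects both $Q$ and a cell $Q''\in\mathcal A_{\ell+1}$. The cell $Q'$ contains exactly one vertex of level $\ell-1$, and every cell of level $\ell-1$ that intersects $Q'$ contains this vertex. Hence the parents of $Q$ and $Q''$ intersect. The parent of $Q''$ belongs to $\mathcal A_\ell$, so $Q\subseteq\Omega_\ell$. This proves~\eqref{eq:grading} and nestedness.

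Assign to each cell of $\mathcal A_\ell$ one of the cubes that overlaps it. Since $s\le M$, each element is used a bounded number of times. Thus $s^d\#\mathcal A_\ell\lesssim n_\ell$, where $n_\ell$ is the number of elements of level $\ell-1$ in $\widetilde\Omega_\ell$. Since $\widetilde N=M^d\#\QQ_0+(2^d-1)\sum_\ell n_\ell$, we obtain $N\lesssim M^d(\#\QQ_0+\sum_\ell\#\mathcal A_\ell)\lesssim(M/s)^d\widetilde N$.
\end{proof}

\section{Proofs}\label{sec:proofs}

The proof of Theorem~\ref{thm:main} combines a decomposition into the local spaces $\V_{k,z}$ (Proposition~\ref{prop:onelevel}) with a multilevel decomposition into the functions $\psi_{\ell,z}$ (Proposition~\ref{prop:low}). The first needs $M\gtrsim p\log p$, while the second only needs $M/p$ to be large.

\subsection{Auxiliary results}
Let $m:=p+1$ and $\widehat g(\xi):=\int_\R g(x)e^{-ix\xi}\,dx$. The centered cardinal B-spline $\beta$ of degree $p$ has the Fourier transform $b^m$, where $b(\xi):=\sin(\xi/2)/(\xi/2)$. For $|\xi|\le\pi$ and $j\in\Z$, write $\xi_j:=\xi+2\pi j$. Then
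\begin{equation}\label{eq:alias}
|b(\xi_j)|=b(\xi)\,\frac{|\xi|}{|\xi_j|}\quad\text{and}\quad\frac{|\xi|}{|\xi_j|}\le\frac1{2|j|-1}\qquad\text{for }j\ne0.
\end{equation}
We use the classical local dual function of de Boor~\cite{deBoor}; see also \cite[Theorem~4.41]{Schumaker}. There are an absolute constant $A_1\ge1$ and a real function $\theta_1$ with
\begin{equation}\label{eq:deBoor}
\supp\theta_1\subseteq[-m/2,m/2],\qquad\int_\R\theta_1(x)\beta(x-k)\,dx=\delta_{k0}\ \ (k\in\Z),\qquad\|\theta_1\|_{L^2(\R)}\le A_1^m.
\end{equation}
The next lemma removes the exponential growth at the price of a logarithmically larger support. The product in Step~1 of its proof is the classical device of Ingham~\cite{Ingham} for compactly supported functions with rapidly decaying Fourier transform.

\begin{lemma}[Local $p$-robust spline projection]\label{lem:proj}
For every $p\ge1$, there is a linear projection $\Pi$ from $L^2_{\rm loc}(\R)$ onto the splines of degree $p$ with simple knots at the integers such that:
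\begin{enumerate}
\item[\rm(i)] $(\Pi g)(x)$ depends only on $g|_{[x-\varrho_p,\,x+\varrho_p]}$, where $\varrho_p\le C\,p\log(p+1)$;
\item[\rm(ii)] $\|\Pi g\|_{L^2(\R)}\le C\|g\|_{L^2(\R)}$ and $\|(\Pi g)'\|_{L^2(\R)}\le C\|g'\|_{L^2(\R)}$ for $g\in L^2(\R)$ and $g\in H^1(\R)$, respectively.
\end{enumerate}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
After a translation, the spline space is spanned by the $\beta(\cdot-k)$. All hidden constants in this proof are absolute. The function $1/b$ is holomorphic for $|\zeta|<2\pi$. Let $A:=\max_{|\zeta|=7\pi/4}|1/b(\zeta)|\ge1$. Fix an integer $\nu\ge1$ with $2A_1A(6/7)^\nu\le1$, and set
\[
n:=2\nu m+5,\qquad\varepsilon:=A^m(6/7)^{\nu m}\le(2A_1)^{-m}.
\]

\medskip\noindent\textbf{Step 1 (A partition of unity in frequency).} Let
\[
w(\eta):=\frac1Z\prod_{k=1}^n\Big(\frac{\sin(n\eta/k)}{n\eta/k}\Big)^2,\qquad\sigma(\xi):=\int_{\xi-\pi}^{\xi+\pi}w(\eta)\,d\eta,
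\]
where $Z$ is such that $\int_\R w=1$. Then $0\le\sigma\le1$ and $\sum_j\sigma(\xi_j)=1$. The function $w$ is the Fourier transform of a convolution of box functions, which is supported in $[-\varrho_0,\varrho_0]$ with $\varrho_0:=2n(1+\log n)$. Hence the inverse transform of $\sigma$ is supported in the same interval.

For $|\eta|\le1/n$, the product is at least $(1-\pi^2/36)^2\ge1/2$, so $Z\ge1/n$. For all $\eta\neq0$ and $0\le j\le n$, the product is at most $(j!\,(n|\eta|)^{-j})^2$. We use $j!\le2^{1-j}j^j$ and take $j=\lfloor n|\eta|\rfloor$ or $j=n$ to get
\[
w(\eta)\le16n\,4^{-n|\eta|}\quad(|\eta|\le1),\qquad w(\eta)\le n\,4^{1-n}|\eta|^{-2n}\quad(|\eta|\ge1).
\]
For $|\xi|=\pi+t$ with $t\ge0$, we have $\sigma(\xi)\le\int_t^\infty w$. This integral is at most $16\cdot4^{-nt}$ for $t\le1$, and at most $4^{1-n}t^{1-2n}$ for $t\ge1$. Since $\pi+t\le t^4$ for $t\ge\pi/2$, it follows that
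\begin{equation}\label{eq:sigma}
\sigma(\xi)\le16\cdot4^{-2nt/\pi}\quad(0\le t\le\pi/2),\qquad\sigma(\xi)\le4^{1-n}|\xi|^{-\nu m-2}\quad(|\xi|\ge3\pi/2).
\end{equation}

\medskip\noindent\textbf{Step 2 (An approximate dual function).} Let $T$ be the Taylor polynomial of $b^{-m}$ at $0$ of degree $\nu m$. By Cauchy's estimate, its $j$-th coefficient is at most $A^m(7\pi/4)^{-j}$ in modulus. Thus $|T(\xi)|\le2A^m|\xi|^{\nu m}$ for $|\xi|\ge3\pi/2$. With~\eqref{eq:sigma} and $4^{-n}\le(6/7)^{\nu m}$, we obtain
\begin{equation}\label{eq:T}
|T-b^{-m}|\le6\varepsilon\quad(|\xi|\le3\pi/2),\qquad(1+|T|)\,\sigma\lesssim\varepsilon\,\xi^{-2}\quad(|\xi|\ge3\pi/2).
\end{equation}
Define $\theta_0\in L^2(\R)$ by $\widehat\theta_0:=T\sigma$. It is real and supported in $[-\varrho_0,\varrho_0]$, because $T$ is even and acts as a differential operator. We claim that
\begin{equation}\label{eq:theta0}
b(\xi)^{2m}\sum_j|\widehat\theta_0(\xi_j)|^2\lesssim1\qquad\text{for }|\xi|\le\pi.
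\end{equation}
The term $j=0$ and the terms with $|\xi_j|\ge3\pi/2$ are controlled by~\eqref{eq:T}. The at most one remaining term has $|\xi_j|=\pi+t$ and $|\xi|=\pi-t$ with $0\le t\le\pi/2$. Convexity gives $(\pi+t)/(\pi-t)\le3^{2t/\pi}$. Hence \eqref{eq:alias}, \eqref{eq:sigma}, \eqref{eq:T}, and $n\ge m$ yield
\[
b(\xi)^m|\widehat\theta_0(\xi_j)|\le16\cdot3^{2mt/\pi}\,4^{-2nt/\pi}+6\varepsilon\le22 .
\]
This proves~\eqref{eq:theta0}.

\medskip\noindent\textbf{Step 3 (An exact dual function).} Let $r_k:=\delta_{k0}-\int\theta_0\,\beta(\cdot-k)$. These numbers vanish for $|k|>\varrho_0+m/2$. Poisson summation, $|b|\le1$, and~\eqref{eq:T} show that
\[
r(\xi):=\sum_kr_ke^{-ik\xi}=\sum_j\sigma(\xi_j)\big(1-T(\xi_j)b(\xi_j)^m\big)\quad\text{satisfies}\quad|r(\xi)|\lesssim\varepsilon.
\]
Set $\theta:=\theta_0+\sum_kr_k\theta_1(\cdot-k)$. By~\eqref{eq:deBoor}, we have $\int\theta\,\beta(\cdot-k)=\delta_{k0}$ and $\supp\theta\subseteq[-\varrho_0-m,\varrho_0+m]$. The Fourier coefficients of $\sum_j|\widehat\theta_1(\xi_j)|^2$ are the inner products of $\theta_1$ with its integer translates. Therefore this sum is at most $2m\|\theta_1\|^2\le(2A_1)^{2m}\le\varepsilon^{-2}$ almost everywhere. Since $\widehat\theta=\widehat\theta_0+r\widehat\theta_1$, estimate~\eqref{eq:theta0} also holds for $\theta$.

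\medskip\noindent\textbf{Step 4 (The projection).} Let $\Pi g:=\sum_kc_k\beta(\cdot-k)$ with $c_k:=\int g\,\theta(\cdot-k)$. This is a projection, and (i) holds with $\varrho_p:=\varrho_0+3m/2$. For $g\in L^2(\R)$,
\[
\widehat{\Pi g}(\xi_i)=b(\xi_i)^m\sum_j\widehat g(\xi_j)\overline{\widehat\theta(\xi_j)} .
\]
Let $s\in\{0,1\}$. Since $2m-2s\ge2$, \eqref{eq:alias} gives $\sum_i|\xi_i|^{2s}b(\xi_i)^{2m}\lesssim|\xi|^{2s}b(\xi)^{2m}$. The Cauchy--Schwarz inequality, Step~3, and $|\xi|\le|\xi_j|$ then show
\[
\sum_i|\xi_i|^{2s}|\widehat{\Pi g}(\xi_i)|^2\lesssim\sum_j|\xi_j|^{2s}|\widehat g(\xi_j)|^2 .
\]
Integration over $|\xi|\le\pi$ proves (ii).
\end{proof}

Let $S$ and $S'\subset S$ be the splines of degree $p$ and smoothness $C^{p-1}$ on $[0,1]$ with $M$ and $M/2$ equal elements, respectively. Write $(Jf)(x):=f(1-x)$.

\begin{lemma}[Cutoff that preserves two levels]\label{lem:cutoff}
Let $M\ge32\varrho_p$. There is a linear map $K\colon S\to S$ with $KS'\subseteq S'$ and $K+JKJ=I$ such that $Kf=f$ on $[0,1/4]$ and $Kf=0$ on $[3/4,1]$. Its norms with respect to $L^2(0,1)$ and $H^1(0,1)$ are bounded by an absolute constant.
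\end{lemma}

\begin{proof}
Let $\Pi_{\rm f}$ and $\Pi_{\rm c}$ be the projection of Lemma~\ref{lem:proj}, rescaled to the knot spacings $1/M$ and $2/M$. Both have a radius of dependence of at most $1/16$. In particular, if $g$ agrees on $[x-1/16,x+1/16]$ with a function in the range of one of them, then this projection leaves $g(x)$ unchanged.

Extend $f\in S$ to $\widetilde f\in H^1(\R)$ by reflection and a fixed cutoff. This is bounded in $L^2$ and in $H^1$. Let $\chi$ be a fixed Lipschitz function with $\chi=1$ on $(-\infty,3/8]$ and $\chi=0$ on $[5/8,\infty)$. Define
\[
g:=\Pi_{\rm c}\big(\chi\,\Pi_{\rm c}\widetilde f\big)+\Pi_{\rm f}\big(\chi\,(\widetilde f-\Pi_{\rm c}\widetilde f)\big).
\]
On $[1/8,1/4]$, the two terms equal $\Pi_{\rm c}\widetilde f$ and $f-\Pi_{\rm c}\widetilde f$, so $g=f$ there. On $[3/4,1]$, we have $g=0$. Hence we may define $K_0f\in S$ as $f$ on $[0,1/4]$ and as $g$ on $[1/8,1]$. Lemma~\ref{lem:proj}(ii) gives both norm bounds for $K_0$.

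If $f\in S'$, then $\chi(\widetilde f-\Pi_{\rm c}\widetilde f)$ vanishes on $[1/16,\infty)$. The second term of $g$ then vanishes on $[1/8,1]$, and $K_0f\in S'$. Finally, $K:=\frac12(K_0+I-JK_0J)$ inherits these properties and satisfies $K+JKJ=I$.
\end{proof}

For $v\in\Sp_\ell$ and $z\in\VV_\ell$, identify each cell of $\omega_{\ell,z}$ with $[0,1]^d$ such that $z$ is the origin. Set $K_{\ell,z}v:=(K\otimes\dots\otimes K)v$ on this cell, and $K_{\ell,z}v:=0$ outside $\omega_{\ell,z}$. We abbreviate $|v|_{\ell,Q}^2:=\|\nabla v\|_Q^2+H_\ell^{-2}\|v\|_Q^2$.

\begin{lemma}[Partition of unity by operators]\label{lem:pou}
Let $M\ge32\varrho_p$. The operator $K_{\ell,z}$ maps $\Sp_\ell$ into $\Sp_\ell$ and, for $\ell\ge1$, maps $\Sp_{\ell-1}$ into $\Sp_{\ell-1}$. For $Q\in\QQ_\ell$ and $v\in\Sp_\ell$, the restriction $(K_{\ell,z}v)|_Q$ depends only on $v|_Q$, and
\begin{equation}\label{eq:pou}
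\sum_{z\in\VV_\ell\cap Q}K_{\ell,z}v=v\ \text{ on }Q,\qquad|K_{\ell,z}v|_{\ell,Q}\lesssim|v|_{\ell,Q}.
\end{equation}
\end{lemma}

\begin{proof}
On a patch containing $z$, the operator is a tensor product of univariate operators. Each of these acts as $K$ on the cell interval to the right of $z$, as $JKJ$ on the one to its left, and as zero elsewhere. Near every endpoint of a cell interval, its output agrees with its input or with zero. Hence it preserves the univariate spline spaces of levels $\ell$ and $\ell-1$.

Let $E$ be a face of a cell of $\omega_{\ell,z}$. If $z\notin E$, then $K_{\ell,z}v$ vanishes on $E$, because $(Kf)(1)=0$. If $z\in E$, then its trace is $K^{\otimes\dim E}(v|_E)$, because $(Kf)(0)=f(0)$. So the trace does not depend on the cell, and it vanishes if $v|_E=0$. This proves continuity across patches and the boundary condition.

The identity in~\eqref{eq:pou} is the expansion of $(K+JKJ)^{\otimes d}=I$. For the bound on $\partial_i$, use the $H^1$-bound of $K$ in direction $i$ and its $L^2$-bound in the other directions, and rescale.
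\end{proof}

\subsection{Strengthened Cauchy--Schwarz inequality}
For coefficients $c=(c_{\ell,z})$, indexed by $\ell\ge0$ and $z\in\VV_\ell\setminus\partial\Omega$, let $|c|^2:=\sum_{\ell,z}H_\ell^{d-2}c_{\ell,z}^2$. The following estimate adapts a standard argument; see, e.g., \cite{Xu}.

\begin{lemma}\label{lem:scs}
If $|c|<\infty$, the following series converge in $H^1_0(\Omega)$, and
\[
\Big\|\nabla\sum c_{\ell,z}\varphi_{\ell,z}\Big\|+\Big\|\nabla\sum c_{\ell,z}\psi_{\ell,z}\Big\|\lesssim|c|,\qquad
\Big\|\nabla\sum c_{\ell,z}(\varphi_{\ell,z}-\psi_{\ell,z})\Big\|\lesssim(p/M)^{1/4}|c|.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:q}, $-q'$ equals $M/(M-p+1)\le2$ on $[p/M,1-p/M]$. On each of the two remaining parts of $[0,1]$, it is monotone and lies between $0$ and this value. Thus $q'$ has total variation at most $4$, and $\|q-(1-x)\|_{H^1(0,1)}^2\lesssim p/M$.

Let $\alpha$ stand for one of the families $\varphi$, $\psi$, and $\varphi-\psi$. Then $|\alpha_{\ell,z}|\le1$ and $|\nabla\alpha_{\ell,z}|\lesssim H_\ell^{-1}$. Along each line in direction $i$ within a cell of level $\ell$, the total variation of $\partial_i\alpha_{\ell,z}$ is $\lesssim H_\ell^{-1}$. For $\ell\le k$, consider the matrix $X_{zy}:=\langle\nabla\alpha_{\ell,z},\nabla\alpha_{k,y}\rangle$. The pointwise bounds give $\sum_z|X_{zy}|\lesssim H_\ell^{-1}H_k^{d-1}$. Integration by parts along these lines and $\sum_y|\alpha_{k,y}|\le2^d$ give $\sum_y|X_{zy}|\lesssim H_\ell^{d-2}$.

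Set $g_\ell:=\sum_zc_{\ell,z}\alpha_{\ell,z}$ and $\gamma_\ell^2:=H_\ell^{d-2}\sum_zc_{\ell,z}^2$. The Schur test yields
\[
|\langle\nabla g_\ell,\nabla g_k\rangle|\lesssim2^{-|k-\ell|/2}\gamma_\ell\gamma_k .
\]
Summation over $\ell$ and $k$ proves the first estimate. For $\alpha=\varphi-\psi$, we also have $\|\nabla g_\ell\|^2\lesssim(p/M)\gamma_\ell^2$. The geometric mean of the two bounds is $|\langle\nabla g_\ell,\nabla g_k\rangle|\lesssim(p/M)^{1/2}2^{-|k-\ell|/4}\gamma_\ell\gamma_k$, which proves the second estimate.
\end{proof}

\subsection{Multilevel $p$-robust stable decomposition}
We start with the high-order part. Let $\|v\|_*^2:=\|\nabla v\|^2+\|H^{-1}v\|^2$.

\begin{proposition}[One-level decomposition]\label{prop:onelevel}
Let $M\ge32\varrho_p$. Every $v\in\V$ can be written as $v=\sum_{k,z}v_{k,z}$ with $v_{k,z}\in\V_{k,z}$ and $\sum_{k,z}\|\nabla v_{k,z}\|^2\lesssim\|v\|_*^2$.
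\end{proposition}

\begin{proof}
\textbf{Step 1 (Splitting into layers).} Let $D_\ell:=\sum_{z\in\NN_\ell}K_{\ell,z}$, so that $D_0=I$ and $D_{L+1}=0$. For $w\in\Sp_\ell$, the function $D_\ell w$ is supported in $\Omega_\ell$. By~\eqref{eq:grading}, all vertices of the cells of level $\ell$ in $\Omega_{\ell+1}$ belong to $\NN_\ell$. Hence~\eqref{eq:pou} gives
\begin{equation}\label{eq:D}
D_\ell w=w\quad\text{on }\Omega_{\ell+1}.
\end{equation}
Write $v=\sum_{j=0}^Lv_j$ with $v_j\in\Sp_j(\Omega_j)$, and let $v_{L+1}:=0$. No bound on the $v_j$ will be needed. Define
\[
v^\ell:=\sum_{j\le\ell}v_j\in\Sp_\ell,\qquad y_\ell:=D_\ell v^\ell\in\Sp_\ell(\Omega_\ell),\qquad Y_k:=y_{k-1}+v_k-y_k\in\Sp_k(\Omega_{k-1}).
\]
Since $y_0=v_0$ and $y_{L+1}=0$, we have $v=\sum_{k=1}^{L+1}Y_k$.

Note that $v^\ell=v$ on the leaves of level $\ell$. On a leaf of level $k-1$, we have $Y_k=D_{k-1}v^{k-1}$. On $\Omega_k$, \eqref{eq:D} gives $Y_k=v^k-D_kv^k$, which vanishes on $\Omega_{k+1}$. So $Y_k$ is supported on the leaves of levels $k-1$ and $k$. On each such leaf $Q$, \eqref{eq:pou} shows $|Y_k|_{k,Q}\lesssim|v|_{k,Q}$. Therefore,
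\begin{equation}\label{eq:layers}
\sum_k\big(\|\nabla Y_k\|^2+H_k^{-2}\|Y_k\|^2\big)\lesssim\|v\|_*^2 .
\end{equation}

\medskip\noindent\textbf{Step 2 (Splitting of each layer).} Let $v_{k,z}:=K_{k,z}Y_k$ for $z\in\VV_k$. These functions sum to $v$, and the asserted bound follows from~\eqref{eq:pou} and~\eqref{eq:layers}. It remains to show that $v_{k,z}\in\V_{k,z}$. Since $D_k$ preserves $\Sp_{k-1}$, we have $Y_k=Y'+Y''$ with
\[
Y':=y_{k-1}-D_ky_{k-1}\in\Sp_{k-1}(\Omega_{k-1}),\qquad Y'':=v_k-y_k+D_ky_{k-1}\in\Sp_k(\Omega_k).
\]
By~\eqref{eq:D}, $Y'$ vanishes on $\Omega_{k+1}$. So does $Y_k$, and hence $Y''$. The operator $K_{k,z}$ acts cell by cell and preserves both $\Sp_{k-1}$ and $\Sp_k$. Thus $K_{k,z}Y'\in\Sp_{k-1}(O_{k,z})$ and $K_{k,z}Y''\in\Sp_k(O_{k,z}\cap\Omega_k)$. The claim follows from~\eqref{eq:local}.
\end{proof}

For the lowest-order part, we first recall the stability of the BPX decomposition~\cite{Oswald}. We include a proof because of the patch interfaces.

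\begin{lemma}\label{lem:bpx}
Every $g\in H^1_0(\Omega)$ can be written as $g=\sum_{\ell\ge0}\sum_{z\in\VV_\ell\setminus\partial\Omega}c_{\ell,z}\varphi_{\ell,z}$ with $|c|\lesssim\|\nabla g\|$.
\end{lemma}

\begin{proof}
Let $\pi_\ell$ be the $L^2$-projection onto the discontinuous piecewise multilinear functions on $\QQ_\ell$, and let $e_\ell:=2^\ell\|g-\pi_\ell g\|$. On each patch, extend $g$ to $H^1(\R^d)$ and let $g_\ell$ be its part with frequencies $|\xi|\le2^\ell$. Then $e_\ell\lesssim2^\ell\|g-g_\ell\|+2^{-\ell}\|D^2g_\ell\|$, and Plancherel's theorem with~\eqref{eq:norms} gives $\sum_\ell e_\ell^2\lesssim\|\nabla g\|^2$.

Let $\Gamma_\ell$ be the disjoint union of the cell boundaries of level $\ell$. By the trace inequality, $\pi_jg\to g$ in $L^2(\Gamma_\ell)$ as $j\to\infty$. An inverse estimate therefore yields
\[
\|g-\pi_\ell g\|_{\Gamma_\ell}\le\sum_{j\ge\ell}\|\pi_{j+1}g-\pi_jg\|_{\Gamma_\ell}\lesssim\sum_{j\ge\ell}2^{-j/2}e_j .
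\]
Let $w_\ell$ be the continuous piecewise multilinear function that is zero on $\partial\Omega$ and averages the values of $\pi_\ell g$ at each interior vertex. As stars are connected through facets, $\|w_\ell-\pi_\ell g\|$ is bounded by $H_\ell^{1/2}$ times the $L^2$-norm of the jumps and boundary values of $\pi_\ell g$. These equal those of $\pi_\ell g-g$. Hence $2^\ell\|g-w_\ell\|\lesssim\sum_{j\ge\ell}2^{-(j-\ell)/2}e_j$, and Young's inequality gives $\sum_\ell4^\ell\|g-w_\ell\|^2\lesssim\|\nabla g\|^2$. Take $c_{\ell,z}:=(w_\ell-w_{\ell-1})(z)$ with $w_{-1}:=0$.
\end{proof}

\begin{proposition}[Local multilevel decomposition]\label{prop:low}
Let $M/p$ exceed a constant that depends only on $d$ and the maps $G_i$. Then every $g\in H^1_0(\Omega)$ can be written as
\[
g=\sum_{(\ell,z)\in\NN}c_{\ell,z}\psi_{\ell,z}+r\qquad\text{with}\qquad|c|+\|r\|_*\lesssim\|\nabla g\|.
\]
\end{proposition}

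\begin{proof}
Split the series of Lemma~\ref{lem:bpx} as $g=\sum_\NN c_{\ell,z}\varphi_{\ell,z}+r$. Here $r=\sum_\ell r_\ell$, and $r_\ell$ collects the terms of level $\ell$ with $z\notin\NN_\ell$. Lemma~\ref{lem:scs} gives $\|\nabla r\|\lesssim\|\nabla g\|$. By~\eqref{eq:grading}, $r_\ell$ vanishes on $\Omega_{\ell+1}$. On a leaf of level $k$, it follows that
\[
H^{-1}|r|\le\sum_{\ell\ge k}2^{k-\ell}H_\ell^{-1}|r_\ell|\le\Big(\frac43\sum_\ell H_\ell^{-2}|r_\ell|^2\Big)^{1/2}.
\]
Hence $\|r\|_*\lesssim\|\nabla g\|$.

Now write $g=\sum_\NN c_{\ell,z}\psi_{\ell,z}+r+g'$ with $g':=\sum_\NN c_{\ell,z}(\varphi_{\ell,z}-\psi_{\ell,z})$. By Lemma~\ref{lem:scs}, $\|\nabla g'\|\le\frac12\|\nabla g\|$ if $M/p$ is large enough. Repeat the construction for $g'$, and so on. The sum of the resulting geometric series is the asserted decomposition.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
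Choose $C_{\rm blk}$ such that $M\ge2(p+1)$ and Propositions~\ref{prop:onelevel} and~\ref{prop:low} apply.

\medskip\noindent\textbf{Step 1 (Condition number).} To a representation $v=\sum_\NN c_{\ell,z}\psi_{\ell,z}+\sum_{k,z}v_{k,z}$ with $v_{k,z}\in\V_{k,z}$, assign the number
\[
\mathcal E:=\Lambda_{\max}|c|^2+\sum_{k,z}\enorm{v_{k,z}}^2 .
\]
Lemma~\ref{lem:scs}, \eqref{eq:norms}, and the finite overlap of the $O_{k,z}$ show that $\enorm v^2\lesssim\mathcal E$ for every representation. Conversely, apply Proposition~\ref{prop:low} to $v\in\V$. The remainder $r$ lies in $\V$, since $v$ and all $\psi_{\ell,z}$ do. Decomposing $r$ by Proposition~\ref{prop:onelevel} gives a representation with
\[
\mathcal E\lesssim\Lambda_{\max}\|\nabla v\|^2\lesssim(\Lambda_{\max}/\Lambda_{\min})\,\enorm v^2 .
\]
By the standard identity for additive subspace corrections~\cite{Xu,Oswald}, $a(P^{-1}v,v)$ is the minimum of $\mathcal E$ over all representations of $v$. So the extreme eigenvalues of $P$ satisfy $\lambda_{\max}(P)\lesssim1$ and $\lambda_{\min}(P)\gtrsim\Lambda_{\min}/\Lambda_{\max}$.

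\medskip\noindent\textbf{Step 2 (Contraction and estimator).} Let $e:=u^\star-v\ne0$, so that $R=a(e,\cdot)$ on $\V$ and $\rho=Pe$. Then $\lambda\rho$ is the $a$-orthogonal projection of $e$ onto the span of $\rho$, and $\zeta(v)=\enorm{\lambda\rho}$. This gives the identity in~\eqref{eq:contraction} and the lower bound in~\eqref{eq:estimator}. The remaining bounds follow from
\[
\zeta(v)^2=\frac{a(Pe,e)^2}{a(Pe,Pe)}\ge\frac{a(Pe,e)}{\lambda_{\max}(P)}\ge\kappa^{-1}\enorm e^2 .
\]

\medskip\noindent\textbf{Step 3 (Cost).} Let $n_{\rm lf}$ be the number of leaves. Each leaf contains the supports of at least $(M-p)^d$ members of $\HH$. The total number of cells $Q\in\QQ_\ell$ with $Q\subseteq\Omega_\ell$, over all $\ell$, is at most $2n_{\rm lf}$. Hence both $N$ and $\sum_\ell\dim\Sp_\ell(\Omega_\ell)$ are comparable to $M^dn_{\rm lf}$.

Since $M\ge2(p+1)$, the cells of level $\ell+1$ that overlap the support of a B-spline of level $\ell$ share a vertex. By~\eqref{eq:grading}, a member of $\HH$ of level $\ell$ thus vanishes on $\Omega_{\ell+2}$. So the stiffness matrix has $\lesssim p^dN$ nonzero entries, which bounds the cost of the residual and of step~(iii).

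A B-spline in $\Sp_\ell(\Omega_\ell)$ either belongs to $\HH$ or is a combination of $\lesssim p^d$ B-splines in $\Sp_{\ell+1}(\Omega_{\ell+1})$. One pass from fine to coarse therefore evaluates $R$ on all of them in $\lesssim p^dN$ operations. The transposed pass expresses the corrections in the basis $\HH$. Each of the $\lesssim n_{\rm lf}$ functions $\psi_{\ell,z}$ has $\lesssim M^d$ coefficients.

Finally, there are $\lesssim n_{\rm lf}$ local problems, each of dimension $\lesssim M^d$. Their Cholesky factorizations cost $\lesssim M^{3d}n_{\rm lf}\simeq M^{2d}N$ operations, and their solution costs $\lesssim M^{2d}n_{\rm lf}\simeq M^dN$ per step.
\end{proof}

The lower bound rests on the fact that a spline with short support carries almost nothing of the frequency $\pi$. The tool is the logarithmic integral; see~\cite{Koosis}.

\begin{lemma}\label{lem:nyquist}
Let $v$ be a spline of degree $p$ with simple knots at the integers that is supported in an interval of length $\varrho$. Then
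\[
|\widehat v(\pi)|\le\delta\,\|v\|_{L^1(\R)}\qquad\text{with}\qquad\delta:=\exp\Big(-\frac m{27}\,e^{-\pi^2\varrho/m}\Big).
\]
\end{lemma}

\begin{proof}
Assume that $\|v\|_{L^1}=1$. Since $v$ is a finite combination of B-splines, $|\xi|^m|\widehat v(\xi)|$ is $2\pi$-periodic. For $0\le\eta\le\pi$, this gives
\[
|\widehat v(\pi+\eta)|=\Big(\frac{\pi-\eta}{\pi+\eta}\Big)^m|\widehat v(\eta-\pi)|\le e^{-2m\eta/\pi}.
\]
The entire function $f(\zeta):=\widehat v(\pi+\zeta)\,\widehat v(\pi-\zeta)$ therefore satisfies $|f(\eta)|\le e^{-2m|\eta|/\pi}$ on $[-\pi,\pi]$. Moreover, $|f(\zeta)|\le e^{\varrho|\operatorname{Im}\zeta|}$ on $\mathbb C$.

Let $|\zeta|=t<\pi$ and $y:=|\operatorname{Im}\zeta|>0$. Apply the Poisson inequality to the bounded holomorphic function $f(\zeta)e^{\pm i\varrho\zeta}$ in the half-plane containing $\zeta$. Since $|\eta-\zeta|\le2|\eta|$ for $|\eta|\ge t$, we obtain
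\[
\log|f(\zeta)|\le\varrho y+\frac1\pi\int_\R\frac{y\log|f(\eta)|}{|\eta-\zeta|^2}\,d\eta\le y\Big(\varrho-\frac m{\pi^2}\log\frac\pi t\Big).
\]
For $t:=\pi\exp(-1-\pi^2\varrho/m)$, the right-hand side equals $-my/\pi^2$. The mean of $y$ over the circle is $2t/\pi$. Since $\log|f|$ is subharmonic,
\[
2\log|\widehat v(\pi)|=\log|f(0)|\le-\frac{2m}{e\pi^2}\,e^{-\pi^2\varrho/m}.
\]
It remains to note that $e\pi^2<27$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We keep $p$, $\varrho$, and $N_0$ fixed and let $h\to0$. The Landau symbols may depend on these three parameters. Fix $g\in C_c^\infty(\Omega)$ with $0\le g\le1$ and $g\ne0$, and let
\[
\mu(v):=\int_\Omega v(x)\,g(x)\,e^{-i\pi x_1/h}\,dx .
\]

\medskip\noindent\textbf{Step 1 ($\mu$ is small on all subspaces).} Let $v_i\in\X_{h,i}$ with $i\ge1$, and suppose that $O_i$ meets $\supp g$. For small $h$, the box $O_i$ does not touch $\partial\Omega$. Hence Lemma~\ref{lem:nyquist} applies, after scaling, on every line in direction $x_1$. As $g$ varies by $\mathcal O(h)$ on $O_i$, Friedrichs' inequality gives
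\[
|\mu(v_i)|\le(\delta+\mathcal O(h))\,\|v_i\|_{L^1(\Omega)}\le(\delta+\mathcal O(h))\,|O_i|^{1/2}\varrho h\,\|\nabla v_i\| .
\]
Next, $b(2\xi)^m$ has a zero of order $m\ge2$ at $\xi=\pi$. On each line in direction $x_1$, an interior B-spline of $\X_{2h}$ is therefore orthogonal to $e^{i\pi x_1/h}$ times any affine function. By Taylor expansion of $g$, the value of $\mu$ on this B-spline is $\mathcal O(h^{d+2})$. Stability of the B-spline basis for fixed $p$ gives $|\mu(v_0)|\le\mathcal O(h^2)\|\nabla v_0\|$ for $v_0\in\X_{2h}$. Since $\sum_i|O_i|\le N_0$, \eqref{eq:Ch} implies that
\begin{equation}\label{eq:mu}
|\mu(v)|\le\big(\delta\varrho N_0^{1/2}+\mathcal O(h)\big)\,C_h^{1/2}\,h\|\nabla v\|\qquad\text{for all }v\in\X_h .
\end{equation}

\medskip\noindent\textbf{Step 2 (A test function).} Let $B_p$ be the B-spline with knots $0,\dots,m$, and set
\[
v(x):=b(\pi)^{-m}\sum_{k\in\Z^d}(-1)^{k_1}g(hk)\prod_{i=1}^dB_p(x_i/h-k_i),\qquad E:=b(\pi)^{-m}\sum_{k\in\Z}(-1)^kB_p(\cdot-k).
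\]
For small $h$, we have $v\in\X_h$. Since the B-splines form a partition of unity,
\[
v=g\,E(x_1/h)+\mathcal O(h),\qquad h\nabla v=g\,E'(x_1/h)\,\boldsymbol e_1+\mathcal O(h)
\]
uniformly in $\Omega$. The function $E$ is $2$-periodic. Its Fourier coefficient at $e^{ij\pi t}$ has modulus $|j|^{-m}$ for odd $j$ and vanishes for even $j$. Consequently,
\[
|\mu(v)|\to\|g\|^2\qquad\text{and}\qquad h^2\|\nabla v\|^2\to\|g\|^2\,\pi^2\sum_{j\text{ odd}}|j|^{2-2m}\le\frac{\pi^4}4\|g\|^2 .
\]
Together with~\eqref{eq:mu}, this proves~\eqref{eq:sharp} with $c=4\|g\|^2/\pi^4$.

\medskip\noindent\textbf{Step 3 (Schwarz methods).} Let $P_i$ be the energy projection onto $\X_{h,i}$. The smallest eigenvalue of $\sum_iP_i$ is $1/C_h$, and its largest eigenvalue is at least $1$. This proves the claim on the additive method.

Let $\mathcal M$ be the product of the $I-P_i$ in any order, and suppose that its energy norm $\tau$ is less than $1$. Given $v\in\X_h$, let $w:=(I-\mathcal M)^{-1}v$. A sweep applied to $w$ subtracts corrections $v_i\in\X_{h,i}$ with $\sum_iv_i=w-\mathcal Mw=v$. By orthogonality in each substep,
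\[
\sum_i\enorm{v_i}^2=\enorm w^2-\enorm{\mathcal Mw}^2\le2\,\enorm v\,\enorm w\le\frac2{1-\tau}\,\enorm v^2 .
\]
Thus $C_h\le2/(1-\tau)$, which concludes the proof.
\end{proof}

\end{document}
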